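# The sharp Hardy inequality on $\mathbb Z^d$ and its dimensional transition for general exponents

Claude

*Autonomous unpublished manuscript*

**Abstract.** We extend Hardy's inequality for sequences, with its sharp constant, to the lattice $\mathbb Z^d$. In every dimension and for every $p>d$, the best constant is the continuum constant $(1-d/p)^p$. At $p=d$ we prove a logarithmic inequality with sharp constant. For $p<d$ we locate the transition at which the lattice constant falls below the continuum constant. It occurs at
$$\frac p{d-p}=\frac12\log_2\frac d{\log\log d}+O(1).$$
Thus the transition between dimensions eight and nine, known for $p=2$, takes place for large $p$ at $d=p+(2+o(1))\,p/\log_2p$.

## 1. Introduction

Let $1<p<\infty$ and $q=p/(p-1)$. For $u:\mathbb Z^d\to\mathbb C$ put
$$
\mathcal E(u)=\sum_{x\in\mathbb Z^d}\sum_{j=1}^d|u(x+e_j)-u(x)|^p,\qquad
\mathcal M(u)=\sum_{x\ne0}\frac{|u(x)|^p}{\|x\|^p},\qquad
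\|x\|=\Big(\sum_j|x_j|^q\Big)^{1/q}.
$$
The $\ell^q$ norm is the distance that belongs to this energy, since $\sum_j\big|\partial_j\|y\|\big|^p=1$. For $p=2$ it is the Euclidean norm. With this norm, the continuum inequality
$$\int_{\mathbb R^d}\sum_j|\partial_jU|^p\ge A(d,p)\int_{\mathbb R^d}\frac{|U|^p}{\|y\|^p},\qquad U\in C_c^\infty(\mathbb R^d\setminus\{0\}),$$
has the sharp constant $A(d,p)=|1-d/p|^p$. The lattice constant is
$$
C(d,p)=\inf\{\mathcal E(u)/\mathcal M(u):\ u\ne0\text{ finitely supported},\ u(0)=0\}.
$$
For $p\neq d$, slowly varying test functions give $C(d,p)\le A(d,p)$. The question is when equality holds.

### Previous results

For $d=1$, the equality $C(1,p)=A(1,p)$ is the classical inequality of Hardy and Landau [10, Theorem 326].

For $p=2$ and $d\ge3$, positivity of $C(d,2)$ is due to Rozenblum and Solomyak [19]; see also Kapitanski and Laptev [14]. Keller, Pinchover and Pogorzelski [15] constructed optimal weights asymptotic to $A(d,2)\|x\|^{-2}$. Gupta [7] showed that $C(d,2)$ grows only linearly in $d$, and in fact $C(d,2)\sim2d$ [8, 13]. Alpay [1, 2] and Lizama [16, 17] proved that
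$$C(d,2)=A(d,2)\quad(3\le d\le8),\qquad C(d,2)<A(d,2)\quad(d\ge9).$$
The equalities rest on explicit constructions adapted to each dimension. Lizama's study [17] of this transition is our starting point.

For $p=d=2$, a logarithmic inequality with an unspecified constant appears in [14]. Hake, Keller and Pogorzelski [9] found an optimal weight asymptotic to $\frac14\|x\|^{-2}\log^{-2}\|x\|$.

For $p\ne2$ and $d\ge2$, Dyda [4] proved $C(d,p)>0$ when $p\ne d$, with non-optimal constants. The optimal weights of Fischer [6] are expressed through the $p$-Green function, which is not explicit. To our knowledge, the six values $C(3,2),\dots,C(8,2)$ were the only nonzero values of $C(d,p)$ known in closed form for $d\ge2$.

### New results

**Theorem 1.** *Let $d\ge2$, and let $u:\mathbb Z^d\to\mathbb C$ satisfy $u(0)=0$. If $p>d$, then*
$$
\mathcal E(u)\ \ge\ \Big(\frac{p-d}p\Big)^p\sum_{x\ne0}\frac{|u(x)|^p}{\|x\|^p}.\tag{1.1}
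$$
*If $p=d$, then*
$$
\mathcal E(u)\ \ge\ \Big(\frac{d-1}d\Big)^d\sum_{x\ne0}\frac{|u(x)|^d}{\|x\|^d\,(8+\log\|x\|)^d}.\tag{1.2}
$$
*The constants in front of the sums are best possible, already for finitely supported $u$. Both inequalities are strict when $0<\mathcal E(u)<\infty$.*

For $p<d$ the answer is governed by
$$
T=T(d)=\frac12\log_2\frac d{\ell},\qquad \ell=\log\log(8d).
$$

**Theorem 2.** *There is an absolute constant $K$ such that the following hold for $d\ge2$ and $1<p<d$.*

*(a) If $\dfrac p{d-p}\ge T(d)+K$, then $C(d,p)=A(d,p)$.*

*(b) If $\dfrac p{d-p}\le T(d)-K$, then $C(d,p)<A(d,p)$.*

*(c) For each $d\ge3$, one has $C(d,p)<A(d,p)$ when $p$ is sufficiently close to $1$.*

By (a) and (c), both behaviours occur within the range $1<p<d$ in every dimension $d\ge3$. Since $T(d)\sim\frac12\log_2d$, the two theorems also give the transition dimension for large $p$.

**Corollary 3.** *Let $0<\varepsilon<2$. For all sufficiently large $p$ and all $d\ne p$,*
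$$
\begin{aligned}
C(d,p)&=A(d,p)&&\text{if }\ d\le p+(2-\varepsilon)\,p/\log_2p,\\
C(d,p)&<A(d,p)&&\text{if }\ d\ge p+(2+\varepsilon)\,p/\log_2p.
\end{aligned}
$$

The constant $K$ produced by the proof is large, so Theorem 2 does not recover the exact transition at $p=2$. We also do not decide whether the behaviour changes only once in the window between (a) and (b).

### Method

For Theorem 1 we write the lattice energy exactly as an integral, over straight rays from the origin, of weighted one-dimensional energies. We then apply the sharp one-dimensional inequality on each ray. The resulting weight is explicit, and Chebyshev's sum inequality compares it with $\|x\|^{-p}$ in all dimensions at once. Random rays are a classical device for proving transience [18, Chapter 2]. One-dimensional Hardy inequalities along the paths of a flow are used in [20] to estimate Green functions.

For Theorem 2(a) we cut the lattice at a radius of order $d^{3/2}/\sqrt\ell$. Outside, we use an $\ell^p$ form of the edgewise inequalities of [1, 2, 17], with a correction for the coordinate hyperplanes. Inside, the product theorem of Sperner theory reduces the problem to one dimension. A radial test function shows that this radius has the right order.

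**Notation.** Throughout, $m=p-1$, so that $q-1=1/m$ and $qm=p$. We write $|x|_1=\sum_j|x_j|$. Hölder's inequality gives
$$\|x\|\le|x|_1\le d^{1/p}\|x\|.\tag{1.3}$$

## 2. The continuum upper bound

**Lemma 4.** *If $p\neq d$, then $C(d,p)\le A(d,p)$. The constant in (1.2) cannot be increased.*

*Proof.* This is the standard argument. Fix $0\ne\psi\in C_c^\infty(0,\infty)$ and let $u_L(y)=\|y\|^{1-d/p}\psi(L^{-1}\log\|y\|)$. Then
$$
\partial_ju_L=\|y\|^{-d/p}\big[(1-d/p)\psi+L^{-1}\psi'\big]\,\partial_j\|y\|.
$$
The function $\partial_j\|y\|$ is continuous and homogeneous of degree zero away from the origin, and the support of $u_L$ moves to infinity as $L\to\infty$. To leading order, we may therefore replace differences by derivatives and sums by integrals.

Let $\omega=d\operatorname{vol}\{\|y\|\le1\}$. For $p\ne d$, polar coordinates give
$$\mathcal E(u_L)\sim A(d,p)\,\omega L\int|\psi|^p,\qquad\mathcal M(u_L)\sim\omega L\int|\psi|^p.$$
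For $p=d$ they give $\mathcal E(u_L)\sim\omega L^{1-d}\int|\psi'|^d$, while the sum in (1.2) is asymptotic to $\omega L^{1-d}\int|\psi(t)/t|^d\,dt$. The infimum of the ratio over $\psi$ is $((d-1)/d)^d$, the sharp constant in Hardy's integral inequality. ∎

## 3. Proof of Theorem 1

Put
$$
a=\frac dm,\qquad b=\frac{d-1}m,\qquad H(n)=\sum_{k=1}^n\big(k-\tfrac12\big)^{-b},\qquad H(0)=0.
$$
Tile $\mathbb R^d$ by the cubes $Q_x=x+[-\frac12,\frac12]^d$, $x\in\mathbb Z^d$. If $x_j\ne0$, let
$$F_j(x)=\{y\in Q_x:\ |y_j|=|x_j|-\tfrac12\}.$$
These are the faces through which rays from the origin enter $Q_x$. Every face of the tiling equals $F_j(x)$ for exactly one pair $(x,j)$. Each face has area one and is crossed by exactly one lattice edge.

### 3.1. The weight produced by rays

**Proposition 5.** *If $u(0)=0$, then $\mathcal E(u)\ge\sum_{x\ne0}W(x)|u(x)|^p$, where*
$$
W(x)=q^{-p}\sum_{j:\,x_j\ne0}\ \int_{F_j(x)}\frac{|y_j|^q}{\big(\sum_i|y_i|^aH(|x_i|)\big)^p}\,dS(y).\tag{3.1}
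$$

*Proof.* We use the weighted Hardy inequality of Copson [3], [10, Theorem 332] in the following form. If $\lambda_k>0$, $\Lambda_k=\lambda_1+\dots+\lambda_k$ and $v_0=0$, then
$$
\sum_{k\ge1}\lambda_k^{-m}|v_k-v_{k-1}|^p\ \ge\ q^{-p}\sum_{k\ge1}\lambda_k\Lambda_k^{-p}|v_k|^p.\tag{3.2}
$$

For almost every $\theta$ in the Euclidean unit sphere, the ray $\{r\theta:r>0\}$ crosses one face at a time. The centres of the cubes it visits form a lattice path $0=x^0,x^1,x^2,\dots$. If the $k$th crossing occurs at $y=r\theta$ on a face normal to $e_j$, put
$$
\lambda_k=\big(|\theta_j|\,r^{1-d}\big)^{1/m}=|\theta_j|^a|y_j|^{-b}.
$$
The area element on that face is $dS=r^{d-1}|\theta_j|^{-1}d\theta=\lambda_k^{-m}d\theta$. Since every face has area one, Tonelli's theorem gives the identity
$$
\mathcal E(u)=\int\sum_{k\ge1}\lambda_k^{-m}\,|u(x^k)-u(x^{k-1})|^p\,d\theta.
$$
Apply (3.2) on each ray and return to the area measure, using $\lambda_k\,d\theta=\lambda_k^p\,dS$. This yields
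$$
\mathcal E(u)\ge q^{-p}\sum_{x\ne0}|u(x)|^p\sum_{j:\,x_j\ne0}\int_{F_j(x)}\Big(\frac\lambda\Lambda\Big)^p\,dS,
$$
where $\lambda$ and $\Lambda$ are the values of $\lambda_k$ and $\Lambda_k$ at the crossing point $y$.

On reaching $y\in F_j(x)$, the ray has crossed the levels $\frac12,\frac32,\dots,|x_i|-\frac12$ in each direction $i$. Hence $\Lambda=\sum_i|\theta_i|^aH(|x_i|)$, and
$$
\frac\lambda\Lambda=\frac{|y_j|^{a-b}}{\sum_i|y_i|^aH(|x_i|)}.
$$
Finally, $(a-b)p=q$. ∎

### 3.2. A pointwise bound

Now let $p\ge d\ge2$. Then $0<b\le1$, $a\le2b$, $mb=d-1$ and $1-b+a=q$. Put
$$c=0.3\,b+0.45\,b^2.$$

**Lemma 6.** *Let $x\ne0$, and suppose that $\Gamma>0$ satisfies*
$$H(n)\le\Gamma\,n^{1-b}\Big(1-\frac cn\Big)\tag{3.3}$$
*whenever $n=|x_j|\neq0$. Then $W(x)>(q\Gamma\|x\|)^{-p}$.*

*Proof.* We may assume that all $x_j\ge0$. Since $H(0)=0$, only the indices with $x_j>0$ occur in (3.1), and all sums below run over them. Define
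$$
w_j=\frac{x_j^q}{\|x\|^q},\qquad s_j=1-\frac1{2x_j},
$$
$$
\mu_j=\Big(1-\frac c{x_j}\Big)\int_{-1/2}^{1/2}\Big(1+\frac t{x_j}\Big)^adt,\qquad
\nu_j=\Big(1-\frac c{x_j}\Big)s_j^a.
$$
Note that $\sum_jw_j=1$. Jensen's inequality on each face, together with (3.3), gives
$$
(q\Gamma\|x\|)^p\,W(x)\ \ge\ X:=\sum_jw_j\,s_j^q\,\Sigma_j^{-p},\qquad \Sigma_j=w_j\nu_j+\sum_{i\ne j}w_i\mu_i.
$$
By concavity of the logarithm and $-\log\Sigma_j\ge1-\Sigma_j$,
$$
\begin{aligned}
\frac1q\log X&\ge\sum_jw_j\big[\log s_j+m(1-\Sigma_j)\big]\\
&=\sum_jw_j\big[\log s_j+(1-w_j)\,m(1-\mu_j)+w_j\,m(1-\nu_j)\big].
\end{aligned}\tag{3.4}
$$

Let $\kappa=0.4-0.36\,b>0$. We claim that, with $n=x_j$,
$$
n\log s_j>-0.7,\qquad nm(1-\mu_j)\ge0.7-\kappa,\qquad nm(1-\nu_j)\ge0.7+(d-1)\kappa.\tag{3.5}
$$
The first bound follows from Bernoulli's inequality $s_j^n\ge\frac12$.

For the second, the integral in $\mu_j$ is a convex function of $a$. Its values at $a=0,1,2$ are $1$, $1$ and $1+\frac1{12n^2}$. Since $a-1\le2b-1\le b^2$, the integral is at most $1+\frac{b^2}{12n}$. Therefore
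$$nm(1-\mu_j)\ge m\Big(c-\frac{b^2}{12}\Big)\ge(d-1)(0.3+0.36\,b)\ge0.7-\kappa.$$

For the third, use $s_j^a\le e^{-a/(2n)}\le(1+\frac a{2n})^{-1}$ and $\frac a{2n}\le b$. These give
$$
(1+b)\,nm(1-\nu_j)\ge m\Big(c+\frac a2\Big)=(d-1)(0.8+0.45\,b)+0.5.
$$
The right side exceeds $(1+b)(0.7+(d-1)\kappa)$ by
$$
(d-1)(0.4+0.41\,b+0.36\,b^2)-0.2-0.7\,b\ \ge\ 0.2-0.29\,b+0.36\,b^2>0.
$$
This proves (3.5).

Inserting (3.5) into (3.4), we obtain
$$
\frac1q\log X>\kappa\sum_j\frac{w_j(d\,w_j-1)}{x_j}
=\frac\kappa{\|x\|^{2q}}\Big(d\sum_jx_j^{2q-1}-\sum_jx_j^{q-1}\sum_jx_j^q\Big).
$$
The last expression is nonnegative by Chebyshev's sum inequality. Hence $X>1$. ∎

### 3.3. Conclusion

By convexity, $(k-\frac12)^{-b}\le\int_{k-1}^kt^{-b}dt$ for $k\geq2$. Thus
$$H(n)\le2^b+\int_1^nt^{-b}\,dt.\tag{3.6}$$

Suppose that $p>d$, so $b<1$. In the power series
$$
1-(1-b)2^b=\sum_{k\ge1}\frac{(\log2)^{k-1}}{(k-1)!}\Big(1-\frac{\log2}k\Big)b^k
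$$
all coefficients are positive, and the first two are $0.306\ldots$ and $0.452\ldots$. The sum is therefore at least $c$. By (3.6),
$$(1-b)H(n)\le n^{1-b}-c\le n^{1-b}(1-c/n).$$
So Lemma 6 applies with $\Gamma=1/(1-b)$, for which $q\Gamma=p/(p-d)$. Proposition 5 gives (1.1).

Suppose that $p=d$, so $b=1$ and $c=\frac34$. By (3.6) and $8+\log n\le8n$,
$$H(n)\le2+\log n\le(8+\log n)\Big(1-\frac3{4n}\Big).$$
So Lemma 6 applies with $\Gamma=8+\log\|x\|$, which gives (1.2).

Strictness follows from the strict inequality in Lemma 6. Sharpness is Lemma 4. This proves Theorem 1. ∎

## 4. Lattice spheres

From now on $1<p<d$. Put
$$
\gamma=\frac{d-p}p,\qquad\beta=\frac{d-p}m=q\gamma.
$$
Then $A(d,p)=\gamma^p$ and $(d-1)/m=1+\beta$. Note also that $1\le\ell\le d$, $2^T=\sqrt{d/\ell}$ and $0\le T\le e^\ell$.

Let $S_n=\{x\in\mathbb Z^d:|x|_1=n\}$ and $N_n=\#S_n$. For $n\ge1$, define $V_n$ by
$$N_n=v_d\,n^{d-1}e^{V_n},\qquad v_d=\frac{2^d}{(d-1)!}.$$
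The factor $e^{V_n}$ measures the excess of the lattice sphere over the continuum sphere. This excess causes the transition. Let $D=d(d-1)(d-2)$.

**Lemma 7.**

*(i) The sequence $V_n$ is nonincreasing, and $N_n\le8^d$ for $n\le d$.*

*(ii) For $n\ge d$, one has $\dfrac D{18n^2}\le V_n\le\dfrac D{12n^2}$.*

*(iii) For $n\ge d$ and $p\ge2$, one has $\displaystyle\sum_{x\in S_n}\|x\|^{-p}\ge\frac d{128}\,N_n\,n^{-p}$.*

*Proof.* The number of points of $S_n$ with exactly $k$ nonzero coordinates is
$$\pi_k=2^k\binom dk\binom{n-1}{k-1}.$$
Hence $N_n\le4^d2^{n-1}\le8^d$ for $n\le d$.

The expression $nN_n=\sum_kk2^k\binom dk\binom nk$ is symmetric in $n$ and $d$. Therefore $N_n=(d/n)M_d$, where
$$\sum_kM_kz^k=\Phi(z)=\Big(\frac{1+z}{1-z}\Big)^n$$
is the generating function for the sizes of the spheres in $\mathbb Z^n$. The equation $(1-z^2)\Phi'=2n\Phi$ gives the classical recurrence of the Mittag-Leffler polynomials. In terms of $P_k=k!\,M_k/(2n)^k$ it reads
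$$
P_0=P_1=1,\qquad P_{k+1}=P_k+\varepsilon_kP_{k-1},\qquad\varepsilon_k=\frac{k(k-1)}{4n^2}.
$$
Thus $e^{V_n}=P_d$ is a polynomial in $n^{-2}$ with nonnegative coefficients. This proves (i).

Let $n\ge d$ and $k<d$. The $P_k$ are nondecreasing, so $P_{k+1}/P_k\le1+\varepsilon_k\le\frac54$. Inserting this in the recurrence gives $P_{k+1}/P_k\ge1+\frac45\varepsilon_k\ge e^{2\varepsilon_k/3}$. Since $\sum_{k<d}\varepsilon_k=D/(12n^2)$, part (ii) follows.

For (iii), observe that
$$\frac{\pi_{k+1}}{\pi_k}=\frac{2(d-k)(n-k)}{k(k+1)}\ge1\qquad(1\le k\le d/2).$$
So at least half of the points of $S_n$ have $k>d/4$.

Given $k$, the nonzero $|x_j|$ form a uniformly distributed composition of $n$ into $k$ parts. Since $\sum_{i\ge1}i(i+1)z^i=2z/(1-z)^3$, the conditional mean of $\sum_j|x_j|(|x_j|+1)$ is
$$2k\binom{n+1}{k+1}\Big/\binom{n-1}{k-1}=\frac{2n(n+1)}{k+1}.$$
This is at most $16n^2/d$ when $k>d/4$. By Markov's inequality, at least a quarter of the points of $S_n$ satisfy $\sum_jx_j^2\le32n^2/d$. Since $1<q\le2$, Hölder's inequality gives $\|x\|^q\le n^{2-q}(32n^2/d)^{q-1}$ at these points. Equivalently, $\|x\|^p\le32n^p/d$. ∎

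## 5. Proof of Theorem 2(a)

Assume $1/\gamma\ge T+K$. Since $T\sim\frac12\log_2d$ and $e^{\ell/2}=\sqrt{\log(8d)}$, we can take $K$ so large that, for all $d\ge2$,
$$e^{\ell/2}\le\frac1{2\gamma}.\tag{5.1}$$
Then $\gamma<\frac13$. It follows that
$$p\ge\tfrac34d,\qquad m\ge\tfrac14d,\qquad q\le3,\qquad |y|_1\le2\|y\|,$$
where the last bound uses (1.3).

Let $R=\lceil K_1d\,2^T\rceil$, where the absolute constant $K_1$ is fixed in Lemma 8. Let $\mathcal E_{\rm in}$ be the energy of the edges with both endpoints in $\{|x|_1\le R\}$. Let $\mathcal E_{\rm out}$ be the energy of the edges with both endpoints in $\{|x|_1>R\}$.

### 5.1. The exterior

**Lemma 8.** *There is an absolute constant $K_1$ such that, under (5.1), every finitely supported $u$ satisfies*
$$\mathcal E_{\rm out}(u)\ge\gamma^p\sum_{|x|_1>R}\frac{|u(x)|^p}{\|x\|^p}.$$

*Proof.* **Step 1: an inequality on each edge.** Hölder's inequality gives $(s+t)^p(L+1)^{-m}\le s^pL^{-m}+t^p$ for $s,t\ge0$ and $L>0$. Taking $L=\frac1z-\frac12$, we get for $0<z<2$
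$$
|u(x)-u(x')|^p\ge z^m\Big[\big(1+\tfrac z2\big)^{-m}|u(x)|^p-\big(1-\tfrac z2\big)^{-m}|u(x')|^p\Big].\tag{5.2}
$$
For $y\in\mathbb R^d$ with $|y|_1\ge R$, define
$$
Y_j=|y_j|+\frac{2d}{\|y\|},\qquad z_j=\gamma\,\frac{Y_j^{q-1}}{\|y\|^q},\qquad\sigma=\frac{d^{3/2}}{\|y\|},\qquad g=B(\sigma+\sigma^2).
$$
The absolute constant $B\ge1$ is chosen in Step 4, and we put $K_1=8B$. Since $\|y\|\ge R/2$, we have $\sigma\le2\sqrt\ell/K_1$. Consequently
$$\|y\|\ge2d,\qquad g\le\ell/2,\qquad0<z_j\le1/\|y\|.\tag{5.3}$$
The error estimates below involve $B$ only through (5.3). All implied constants are therefore absolute and independent of $B$.

Consider an exterior edge parallel to $e_j$, with midpoint $y$. Apply (5.2) with $z=z_j(y)$ and with $x$ the endpoint nearer the origin. Multiply by $e^{-g(y)}\le1$ and sum over the exterior edges. This bounds $\mathcal E_{\rm out}(u)$ below by a linear combination of the values $|u(x)|^p$.

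Fix $x$ with $|x|_1>R$. By symmetry, assume that all $x_j\ge0$. For $|\tau|\le\frac12$ and $y=x+\tau e_j$, put
$$
G_j(\tau)=\gamma^m\,Y_j\,e^{-\Theta},\qquad\Theta=p\log\|y\|+g+m\log(1+\tau z_j).
$$
The coefficient of $|u(x)|^p$ is at least $\sum_jW_j$, where
$$
W_j=\begin{cases}G_j(\frac12)-G_j(-\frac12),&x_j>0,\\[2pt] 2G_j(\frac12),&x_j=0.\end{cases}
$$
If $x-e_j$ is not an exterior vertex, the negative term is absent, which only helps. Write
$$
r=\|x\|,\qquad\delta=\frac dr\le\frac12,\qquad w_j=\frac{x_j^q}{r^q},\qquad Z=\gamma^mr^{-p}e^{-g(x)}.
$$

**Step 2: vanishing coordinates.** Let $x_j=0$ and $y=x+\frac12e_j$. Then $r\le\|y\|\le r+\frac12$, $g(y)\le g(x)$ and $2Y_j\ge1+2\delta$. Each of $(\|y\|/r)^p$ and $(1+z_j/2)^m$ is at most $e^{\delta/2}$. Hence
$$W_j\ge Z(1+2\delta)e^{-\delta}\ge Z.\tag{5.4}$$
This is the purpose of the term $2d/\|y\|$ in $Y_j$.

**Step 3: nonvanishing coordinates.** Let $x_j=n\ge1$. Primes denote derivatives in $\tau$. Put $\eta=\frac1{dn}+\frac1r$, so that $\frac1r\le\eta\le\frac2n$. Call a function $\phi$ on $[-\frac12,\frac12]$ *tame* if
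$$
\phi'=O\Big(\frac1r\Big),\qquad\phi''=O\Big(\frac\eta r\Big),\qquad\phi'''=O\Big(\frac\eta{rn}\Big).
$$
By the chain rule, $f\circ\phi$ is tame if $\phi$ is tame and $f',f'',f'''$ are $O(1)$ on the range of $\phi$. We show that $\Theta/d$ is tame.

First let $\rho=\log\|y\|$. Then $\rho'=y_j^{q-1}\|y\|^{-q}=O(1/r)$, and $\rho''=\rho'\chi$ with
$$\chi=\frac{q-1}{y_j}-q\rho'.$$
Since $q-1\le4/d$ and $y_j\ge n/2$, we have $\chi=O(\eta)$, and then $\chi'=O(\eta/n)$. As $\rho'''=\rho'(\chi^2+\chi')$, the function $\rho$ is tame. By (5.3), the functions $2d/\|y\|$ and $g/d$ have bounded derivatives as functions of $\rho$, so they are tame too.

Next, $Y_j$ is comparable to $n$ and differs from $y_j$ by a tame function. For $k=1,2,3$ we therefore obtain successively
$$
(\log Y_j)^{(k)}=O(n^{-k}),\qquad(\log z_j)^{(k)}=O(\eta\,n^{1-k}),\qquad z_j^{(k)}=O(\eta\,n^{1-k}/r).
$$
Together with $z_j=O(1/r)$, this shows that $\tau z_j$ is tame, and hence so is $\log(1+\tau z_j)$. Thus $\Theta/d$ is tame, that is,
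$$\Theta'=O(\delta),\qquad\Theta''=O(\delta\eta),\qquad\Theta'''=O(\delta\eta/n).$$

In particular, $\gamma^me^{-\Theta}=O(Z)$. Leibniz's rule, with $n\eta\le2$ and $\delta\eta\le\frac1r+\delta^2$, now gives
$$
G_j'''=Z\cdot O\big(\delta\eta+\delta^2+n\delta^3\big)=Z\cdot O\big(r^{-1}+\delta^2+n\delta^3\big).
$$

At $\tau=0$ we have
$$Y_j=n+2\delta,\qquad Y_j'=1+O(\delta^2),\qquad\Theta'=(p-h)\rho'+mz_j,$$
where $h=B(\sigma+2\sigma^2)\ge g$. Moreover, $n\rho'=w_j\le n/r$ and
$$mnz_j=m\gamma w_j(1+2\delta/n)^{1/m}=m\gamma w_j+O(\delta^2).$$
Hence
$$G_j'(0)=Z\,(Y_j'-Y_j\Theta')=Z\big[1-(p+m\gamma-h)w_j+O(\delta^2)\big].$$
Taylor's formula gives $W_j=G_j'(0)+O(\sup|G_j'''|)$, so
$$
W_j=Z\big[1-(p+m\gamma-h)w_j+O(r^{-1}+\delta^2+x_j\delta^3)\big].\tag{5.5}
$$

**Step 4: summation.** Sum (5.4) and (5.5) over $j$, with $g$, $h$ and $\sigma$ evaluated at $x$. We have $\sum_jw_j=1$ and $d-p-m\gamma=\gamma$. For the error terms, $d/r\le\sigma$, $d\delta^2=\sigma^2$ and $|x|_1\delta^3\le2\sigma^2$. Therefore
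$$\sum_jW_j\ge Z\big[\gamma+g-C_0(\sigma+\sigma^2)\big]$$
with an absolute constant $C_0\ge1$. Choose $B=2C_0$. Then
$$
\sum_jW_j\ge\frac{\gamma^p}{r^p}\,e^{-g}\Big(1+\frac g{2\gamma}\Big)\ge\frac{\gamma^p}{r^p}.
$$
The last inequality holds because $e^g\le1+ge^g\le1+g/(2\gamma)$, by (5.1) and (5.3). ∎

### 5.2. The interior

A finite ranked poset is *normal* if, for every subset $X$ of a level below the top, the elements covering members of $X$ make up at least as large a fraction of the next level as $X$ does of its own. We use the product theorem of Harper [11] and Hsieh and Kleitman [12]; see also [5, Chapter 4]:

> A product of normal posets whose sequences of level sizes are log-concave is normal.

**Lemma 9.** *If $K$ is a sufficiently large absolute constant and $1/\gamma\ge T+K$, then every $u$ with $u(0)=0$ satisfies*
$$\mathcal E_{\rm in}(u)\ge\gamma^p\sum_{0<|x|_1\le R}\frac{|u(x)|^p}{\|x\|^p}.$$

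*Proof.* Order $\{-R,\dots,R\}$ by $0\prec1\prec\dots\prec R$ and $0\prec-1\prec\dots\prec-R$. This poset is normal, and its level sizes $1,2,\dots,2$ are log-concave. So its $d$th power is normal. For $n\le R$, the $n$th level of that power is $S_n$, and the covering relations are lattice edges.

By Hall's theorem, for $1\le n\le R$ there is a probability measure on the edges between $S_{n-1}$ and $S_n$ under which both endpoints are uniformly distributed. Each edge has mass at most $1/N_n$. Let $E_n$ be the energy of these edges, and let
$$a_n=\Big(\frac1{N_n}\sum_{x\in S_n}|u(x)|^p\Big)^{1/p}.$$
Minkowski's inequality gives $a_n\le a_{n-1}+(E_n/N_n)^{1/p}$. Since $a_0=0$, Hölder's inequality gives
$$a_n^p\le\mathcal E_{\rm in}(u)\Big(\sum_{k=1}^nN_k^{-1/m}\Big)^m.$$
By (1.3), it follows that
$$
\sum_{x\in S_n}\frac{|u(x)|^p}{\|x\|^p}\le\frac dn\,J_n^m\,\mathcal E_{\rm in}(u),\qquad J_n=\frac1n\sum_{k=1}^n\Big(\frac{N_n}{N_k}\Big)^{1/m}.\tag{5.6}
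$$

We estimate $J_n$ using Lemma 7(i). Put $t=\max(1,n/d)$, so that $N_n\le8^dt^{d-1}$. Each of the $n/t$ terms with $k\le\min(n,d)$ is at most $N_n^{1/m}\le8^4t^{1+\beta}$. A term with $d<k\le n$ is at most $(n/k)^{1+\beta}$. Comparison with an integral gives
$$J_n\le8^4t^\beta+\frac{t^\beta-1}\beta.$$
Since $t\le2K_12^T$, there is an absolute constant $K_2$ such that
$$\beta J_n\le(1+8^4\beta)\,t^\beta-1\le2^{\beta(T+K_2)}-1.$$

On the other hand, $T\le p$ and $p\ge\frac32$, so
$$\frac1\beta=\Big(1-\frac1p\Big)\frac1\gamma\ge T-1+\frac K3.$$
Take $K\ge3(K_2+2)$. Since $2^s-1\le s$ on $[0,1]$, we obtain
$$\beta J_n\le\vartheta:=\frac{T+K_2}{T-1+K/3}<1.$$
Now sum (5.6) over $n\le R$, using $\gamma^p\le\beta^m$ and $R\le2K_1d^2$:
$$
\gamma^p\sum_{0<|x|_1\le R}\frac{|u(x)|^p}{\|x\|^p}\le2K_1d^3\,\vartheta^{d/4}\,\mathcal E_{\rm in}(u).
$$
We have $1-\vartheta\ge1/(T+K_2+1)$ and $T=O(\log d)$. So $2K_1d^3\vartheta^{d/4}\le1$ for all $d\ge d_0$, where $d_0$ does not depend on $K$. For each of the finitely many $d<d_0$, $\vartheta\to0$ as $K\to\infty$. One sufficiently large $K$ therefore works for all $d$. ∎

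Since $\mathcal E\ge\mathcal E_{\rm in}+\mathcal E_{\rm out}$, Lemmas 8 and 9 give $C(d,p)\ge\gamma^p=A(d,p)$. Together with Lemma 4, this proves Theorem 2(a). ∎

## 6. Proof of Theorem 2(b) and (c)

Let $u_n$ be the indicator function of $\{-n,\dots,n\}^d\setminus\{0\}$. For every $p$,
$$\mathcal E(u_n)=2d(2n+1)^{d-1}+2d.$$

### 6.1. Part (c)

Let $d\ge3$. As $p\downarrow1$, we have $\|x\|^p\to\max_j|x_j|$ and $A(d,p)\to d-1$. Hence $A(d,p)\mathcal M(u_n)$ tends to
$$
\begin{aligned}
(d-1)\sum_{k=1}^n\frac{(2k+1)^d-(2k-1)^d}k
&=d(d-1)\sum_{k=1}^n\int_{-1}^1(2k+s)^{d-2}\Big(2+\frac sk\Big)ds\\
&\ge2d(2n+1)^{d-1}-2d+\frac23d(d-1)\sum_{k=1}^n\frac1k.
\end{aligned}
$$
Fix $n$ so large that this exceeds $\mathcal E(u_n)$. Then $\mathcal E(u_n)<A(d,p)\mathcal M(u_n)$ for all $p$ close to $1$. ∎

### 6.2. Part (b)

Assume $1/\gamma\le T-K$. Then $T>K$, so by enlarging $K$ we may assume that $d$ exceeds any given absolute constant.

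**Case 1: $p\le\frac54$.** On the support of $u_1$ we have $\|x\|^p\le d^{p-1}$. So, uniformly in $p$ as $d\to\infty$,
$$\frac{\mathcal E(u_1)}{\mathcal M(u_1)}\le\Big(\frac23+o(1)\Big)d^p,\qquad A(d,p)=(1+o(1))\frac{d^p}{p^p}.$$
Since $p^p<\frac43$, this gives $C(d,p)<A(d,p)$.

**Case 2: $\frac54\le p\le\frac d3$.** The indicator of $\{e_1\}$ gives $C(d,p)\le2d$. The function $\log A(d,p)=p\log(d/p-1)$ is concave in $p$. Hence, for large $d$,
$$A(d,p)\ge\min\big\{(\tfrac45d-1)^{5/4},\,2^{d/3}\big\}>2d.$$

**Case 3: $\frac d3\le p<d$.** Here $\gamma\le2$. For large $d$ we therefore have
$$p\ge2,\qquad m\ge\frac d4,\qquad\beta\le3,\qquad\frac{q\beta}{\beta+2}\le\frac35.$$
Put
$$\lambda_k=k^{-1-\beta}e^{-V_k/m},\qquad\Lambda(n)=\sum_{k>n}\lambda_k,$$
so that $N_k\lambda_k^m=v_d$. For $n\ge d$ we claim that
$$
\frac{(n+1)^{-\beta}}\beta\exp\Big(-\frac\beta{\beta+2}\cdot\frac D{12mn^2}\Big)\le\Lambda(n)\le\frac{n^{-\beta}}\beta.\tag{6.1}
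$$
The upper bound follows from $V_k\ge0$. For the lower bound, let $f(s)=s^{-1-\beta}e^{-D/(12ms^2)}$. This function decreases for $s\ge d$, because $D/(6ms^2)\le\frac23$ there. By Lemma 7(ii), $\Lambda(n)\ge\int_{n+1}^\infty f$. Now apply Jensen's inequality to the probability measure $\beta(n+1)^\beta s^{-1-\beta}ds$ on $[n+1,\infty)$. The mean of $s^{-2}$ under this measure is $\frac\beta{\beta+2}(n+1)^{-2}$, and (6.1) follows.

In particular,
$$\beta\Lambda(d)\ge(d+1)^{-\beta}e^{-\beta/6}\ge(2d)^{-\beta}.$$
Hence $\Lambda(n)\le\frac12\Lambda(d)$ for all $n\ge n_0:=\lceil2^{1+1/\beta}d\,\rceil$.

Define $u=0$ on $\{|x|_1\le d\}$, and
$$u=\min\{\Lambda(d)-\Lambda(n),\ \Lambda(n)\}\quad\text{on }S_n,\qquad n>d.$$
This function tends to zero at infinity. Its truncations $(u-\varepsilon)_+$ are finitely supported and have no larger energy. By monotone convergence, $C(d,p)\le\mathcal E(u)/\mathcal M(u)$.

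Each point of $S_k$ has at most $d$ neighbours in $S_{k-1}$, and $u$ changes by at most $\lambda_k$ along these edges. Thus
$$
\mathcal E(u)\le d\sum_{k>d}N_k\lambda_k^p=d\,v_d\,\Lambda(d)\le\frac{v_d\,d^{1-\beta}}\beta.\tag{6.2}
$$

Below, $c_1,c_2,c_3$ denote positive absolute constants. For $n\ge n_0$ we have $u=\Lambda(n)$ on $S_n$, and $(1+1/n)^{\beta p}\le e^3$. Lemma 7(ii), (iii) and (6.1) give
$$
\begin{aligned}
\sum_{x\in S_n}\frac{|u(x)|^p}{\|x\|^p}
&\ge c_1\,d\,v_d\,\beta^{-p}\,n^{d-1-p-\beta p}\exp\Big(\frac D{18n^2}-\frac D{20n^2}\Big)\\
&=c_1\,d\,v_d\,\beta^{-p}\,n^{-1-\beta}\exp\Big(\frac D{180n^2}\Big).
\end{aligned}
$$
Sum over $n_0\le n\le2n_0$. Since $n_0\le2^{2+1/\beta}d$, $\beta\le3$ and $D\ge d^3/2$, we obtain
$$
\mathcal M(u)\ge c_2\,v_d\,d^{1-\beta}\beta^{-p}\exp\big(c_3\,d\,4^{-1/\beta}\big).\tag{6.3}
$$

By hypothesis, $1/\beta\le1/\gamma\le T-K$. Hence $d\,4^{-1/\beta}\ge4^K\ell$ and $1/\beta\le e^\ell$. Also $\beta^p=q^p\gamma^p\le4A(d,p)$, because $p\ge2$. Dividing (6.2) by (6.3) gives
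$$
\frac{C(d,p)}{A(d,p)}\le\frac4{c_2}\exp\big((1-c_34^K)\,\ell\big).
$$
Since $\ell\ge1$, the right side is less than one when $K$ is a sufficiently large absolute constant. This completes the proof of Theorem 2. ∎
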